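\documentclass[12pt,reqno]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Polarity switching and twisted Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a triangle-free Kneser graph $K(n,k)$ is determined
by its spectrum if and only if $n\leq 2k+1$, and that no $q$-Kneser
graph $K_q(n,k)$ with $n\geq2k\geq4$ is determined by its spectrum.
The cospectral mates of the Kneser graphs come from the polarity of a
$2k$-subset.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
The Kneser graphs are among the best known graphs for which it is
undecided whether they are determined by their spectrum, that is, whether
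every graph with the same adjacency spectrum is isomorphic to them.
The problem was studied by Haemers and Ramezani \cite{HR}, and later in
\cite{CHJM}; its vector space analogue was studied in \cite{ADHS}.
See \cite{vDH} for a survey of spectral characterizations, and
\cite{GMe} for background on Kneser graphs.

Let $n\geq2k$ and $k\geq2$. If $V$ is an $n$-set, then the Kneser graph
$K(n,k)$ has as vertices the set $\binom{V}{k}$ of $k$-subsets of $V$,
two of them being adjacent when they are disjoint. It is triangle-free
exactly when $n<3k$. If $V$ is an $n$-dimensional vector space over
$\GF(q)$, then the $q$-Kneser graph $K_q(n,k)$ has as vertices the set
$\qbinom{V}{k}$ of $k$-dimensional subspaces, two of them being adjacent
when they intersect trivially. For a subspace $W$, we write $[W]$ for
its set of $1$-dimensional subspaces.

The perfect matching $K(2k,k)$ is determined by its spectrum, and so is
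the odd graph $K(2k+1,k)$, by a theorem of Huang and Liu \cite{HL}.
Haemers and Ramezani \cite{HR} applied Godsil--McKay switching
\cite{GM} to the set of vertices containing a fixed $d$-subset.
This requires
\[
\binom{n-d}{k-d}=2\binom{n-k-d}{k-d},
\]
and gives cospectral mates for $n=3k-1$, $k\geq3$, and for a sparse
infinite set of pairs with $n>3k$. As far as we know, no case with
$2k+2\leq n\leq3k-2$ has been decided. The graph $K_q(n,k)$ is known to
have a cospectral mate if $q=2$ \cite{ADHS}, if $k=2$
(see \cite{IM}), and if $n=2k+1$, where one can take the distance-$k$
graph of the twisted Grassmann graph of Van Dam and Koolen \cite{vDK}.

Munemasa \cite{Mu} explained the twisted Grassmann graph as the result of
a switching governed by a polarity of a hyperplane. What matters there
is that a polarity preserves the intersection sizes of subspaces of the
middle dimension, although it is not induced by an automorphism of the
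whole graph. For sets, the direct analogue produces nothing new. It does,
however, when the hyperplane is replaced by a subset of larger
codimension.

Suppose $2k+2\leq n\leq3k-1$. Fix a $2k$-subset $H$ of the $n$-set $V$,
and put
\begin{equation}\label{C}
P=V\setminus H,\quad d=|P|=n-2k,\quad
C=\{W\in\binom{V}{k}\mid W\supset P\}.
\end{equation}
Thus $2\leq d\leq k-1$. The polarity of $H$ is the map
$\sigma(X)=H\setminus X$. We define the twisted Kneser graph
$\tilde{K}(n,k)$ on $\binom{V}{k}$ by declaring $C$ to be a coclique, and
\[
W\sim X\iff
\begin{cases}
W\cap X=\emptyset&\text{if }W\notin C,\;X\notin C,\\
W\cap H\subset X\subset H&\text{if }W\in C,\;X\notin C.
\end{cases}
\]
In $K(n,k)$, the second condition would read $X\subset H$ and
$W\cap H\subset\sigma(X)$.

We prove that $\tilde{K}(n,k)$ is cospectral with $K(n,k)$ but not
isomorphic to it. This settles the problem for all triangle-free Kneser
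graphs. Both graphs arise from $K(n,k)-C$ by attaching the coclique $C$
along a relation between $\binom{H}{k-d}$ and $\binom{H}{k}$, as in the
diagram below.
\[\begin{CD}
\text{disjointness} @>\text{attach }C>> K(n,k)\\
@V\sigma VV  @VV\text{switching}V\\
\text{inclusion} @>\text{attach }C>> \tilde{K}(n,k)
\end{CD}\]
Twisting a smaller coclique, we also settle the problem for all
$q$-Kneser graphs. Finally, we show that for a wide range of parameters,
the number of cospectral mates is exponential in a power of the number of
vertices. We do not settle the case $n\geq3k$ of the ordinary Kneser
graphs.

The linear algebra we use is not new. Lemma~\ref{lem:1} goes back to
Godsil and McKay \cite{GM}, and our applications of it are instances of
the design switching of Ihringer and Simoens \cite{IS}. A related
distortion was applied to the Johnson and Grassmann graphs by Van Dam,
Haemers, Koolen and Spence \cite{vDHKS}. For $n=3k-1$, the graph
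$\tilde{K}(n,k)$ is the one in \cite{HR}. Our switching of $K_q(n,k)$ is
of the type introduced by Wang, Qiu and Hu \cite{WQH}, and it extends the
results of \cite{ADHS,IM} to all $q$ and $k$.

\section{Switching at a coclique}\label{sec:2}

Let $\Gamma$ be a graph with adjacency matrix $A$, let $C$ be a coclique,
and let $D$ be the set of remaining vertices. For $X\in D$, let $N_X$ be
the set of neighbors of $X$ in $C$. Suppose we are given subsets
$\tilde{N}_X\subset C$ such that
\begin{equation}\label{gram}
|\tilde{N}_X\cap\tilde{N}_{X'}|=|N_X\cap N_{X'}|\quad(X,X'\in D),
\end{equation}
the case $X=X'$ included. Let $\tilde{\Gamma}$ be the graph obtained by
joining each $X\in D$ to $\tilde{N}_X$ instead of $N_X$, and let
$\tilde{A}$ be its adjacency matrix. We write $\chi(B)\in\mathbb{R}^C$
for the characteristic vector of $B\subset C$, and $\one=\chi(C)$.

\begin{lem}\label{lem:1}
There is an orthogonal matrix $Q$ with $Q\chi(N_X)=\chi(\tilde{N}_X)$
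for all $X\in D$, and
\[
\tilde{A}=RAR^{\top},\quad\text{where }
R=\begin{pmatrix}Q&0\\0&I\end{pmatrix}.
\]
In particular, $\tilde{\Gamma}$ is cospectral with $\Gamma$.
\end{lem}
\begin{proof}
By \eqref{gram}, the vectors $\sum_X c_X\chi(N_X)$ and
$\sum_X c_X\chi(\tilde{N}_X)$ have the same norm for all real $c_X$.
Hence $\chi(N_X)\mapsto\chi(\tilde{N}_X)$ defines a linear isometry
between two subspaces of $\mathbb{R}^C$. Extend it to an orthogonal
transformation $Q$. The formula for $\tilde{A}$ follows, since the
$C\times C$ block of $A$ is zero, and the $C\times D$ block has columns
$\chi(N_X)$.
\end{proof}

We first take $\Gamma=K(n,k)$ with $2k+2\leq n\leq3k-1$, and $C$ as in
\eqref{C}. For $a\in V$, let $m_a=\chi(\{W\in C\mid a\in W\})$.

\begin{lem}\label{lem:2}
The graph $\tilde{K}(n,k)$ is obtained from $K(n,k)$ by a switching
satisfying \eqref{gram}. The matrix $Q$ of Lemma~\ref{lem:1} satisfies
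\begin{equation}\label{Qa}
Qm_a=\frac{k-d}{k}\one-m_a\quad(a\in H).
\end{equation}
\end{lem}
\begin{proof}
Since $P\neq\emptyset$, the set $C$ is a coclique. For
$X\in\binom{H}{k}$, let
\[
C_X=\{W\in C\mid W\cap H\subset X\}.
\]
If $X\in D$ meets $P$, then $N_X=\tilde{N}_X=\emptyset$. Otherwise
$X\in\binom{H}{k}$, and we have $N_X=C_{\sigma(X)}$ and
$\tilde{N}_X=C_X$. Since $|H|=2k$, we have
$|\sigma(X)\cap\sigma(X')|=|X\cap X'|$ for $X,X'\in\binom{H}{k}$. Thus
\[
|N_X\cap N_{X'}|=\binom{|\sigma(X)\cap\sigma(X')|}{k-d}
=\binom{|X\cap X'|}{k-d}=|\tilde{N}_X\cap\tilde{N}_{X'}|,
\]
which is \eqref{gram}.

With $X$ running through $\binom{H}{k}$, we have
\[
\sum_X\chi(C_X)=\binom{k+d}{d}\one,\qquad
\sum_{X\not\ni a}\chi(C_X)=\binom{k+d-1}{d}(\one-m_a).
\]
The matrix $Q$ fixes the first sum, and maps the second to
$\sum_{X\ni a}\chi(C_X)$, which is the difference of the two.
Hence $Q\one=\one$ and
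\[
Q(\one-m_a)=\frac{k+d}{k}\one-(\one-m_a).
\]
This gives \eqref{Qa}.
\end{proof}

Next we take $\Gamma=K_q(n,k)$ with $n\geq2k\geq4$. Fix subspaces
$P\subset Y$ of $V$ with $\dim P=k-2$ and $\dim Y=k+1$, and let
\begin{equation}\label{Cq}
C=\{W\in\qbinom{V}{k}\mid P\subset W\subset Y\}.
\end{equation}
Two members of $C$ meet in dimension $k-1\geq1$, so $C$ is a coclique.
It is the set of lines of a projective plane $\Pi$ of order $q$, whose
points are the $(k-1)$-dimensional subspaces between $P$ and $Y$.
For a point $z$ of $\Pi$, let
\[
C_z=\{W\in C\mid z\not\subset W\}.
\]
Since the members of $C$ are hyperplanes of $Y$, we have, for $X\in D$,
\[
N_X=\begin{cases}
C&\text{if }X\cap Y=0,\\
C_{(X\cap Y)+P}&\text{if }\dim X\cap Y=1\text{ and }X\cap P=0,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
The role of the polarity is now played by the transposition $\tau$ of two
points $z_1,z_2$ of $\Pi$. Put $\tilde{N}_X=C_{\tau(z)}$ if $N_X=C_z$,
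and $\tilde{N}_X=N_X$ in the other two cases. We denote the resulting
graph by $\tilde{K}_q(n,k)$.

\begin{lem}\label{lem:3}
This switching satisfies \eqref{gram}. The matrix $Q$ of
Lemma~\ref{lem:1} satisfies $Q\one=\one$ and
$Q\chi(C_z)=\chi(C_{\tau(z)})$ for every point $z$ of $\Pi$.
\end{lem}
\begin{proof}
We have $|C_z|=q^2$, and $|C_z\cap C_{z'}|=q^2-q$ whenever $z\neq z'$.
This implies \eqref{gram}. Since $\dim V/Y\geq k-1$, every member of
$[Y]$ is of the form $X\cap Y$ for some $X\in D$. Thus every $C_z$ occurs
as some $N_X$, and $Q\chi(C_z)=\chi(C_{\tau(z)})$. Summing over $z$, we
find $Q\one=\one$.
\end{proof}

\section{The nonisomorphism}\label{sec:3}

We are now ready for the two main theorems.

\begin{theorem}\label{thm:1}
Let $k\geq2$ and $2k\leq n<3k$. Then $K(n,k)$ is determined by its
spectrum if and only if $n\leq2k+1$. For $2k+2\leq n\leq3k-1$, the graph
$\tilde{K}(n,k)$ is cospectral with, but not isomorphic to, $K(n,k)$.
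\end{theorem}
\begin{proof}
A graph cospectral with $K(2k,k)$ has only the eigenvalues $\pm1$, so its
adjacency matrix squares to $I$, and it is a perfect matching. The case
$n=2k+1$ is the theorem of \cite{HL} quoted in Section~\ref{sec:1}.

Suppose $2k+2\leq n\leq3k-1$. The two graphs are cospectral by
Lemmas~\ref{lem:1} and~\ref{lem:2}. In $K(n,k)$, the number of common
neighbors of two vertices $W_1,W_2$ is $\binom{n-|W_1\cup W_2|}{k}$.
This number is $0$, or $1$, or at least $k+1$.

Choose $a\in P$, and disjoint subsets $J_1,J_2$ of $H$ with $|J_1|=k-d$
and $|J_2|=k-1$. Let
\[
W_1=P\cup J_1,\quad W_2=\{a\}\cup J_2.
\]
Then $W_1\in C$, while $W_2\notin C$ since $d\geq2$. In $\tilde{K}(n,k)$,
we have
\begin{align*}
X\sim W_1\text{ and }X\sim W_2
&\iff J_1\subset X\subset H\text{ and }X\cap W_2=\emptyset\\
&\iff J_1\subset X\subset H\setminus J_2.
\end{align*}
Since $|H\setminus J_2|=k+1$, such a vertex $X$ is obtained from
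$H\setminus J_2$ by deleting one of the $d+1$ elements of
$H\setminus(J_1\cup J_2)$. So $W_1$ and $W_2$ have exactly $d+1$ common
neighbors. As $1<d+1<k+1$, the graphs are not isomorphic.
\end{proof}

For the $q$-Kneser graphs, we use a different polynomial in the adjacency
matrix. The distinct eigenvalues of $K(n,k)$ with $n>2k$, and of
$K_q(n,k)$ with $n\geq2k$, are respectively
\[
(-1)^i\binom{n-k-i}{k-i}\quad\text{and}\quad
(-1)^iq^{k(k-i)+\binom{i}{2}}\qbinom{n-k-i}{k-i}_q,
\]
where $0\leq i\leq k$ (see \cite{GMe,LW}). In both cases the absolute
values strictly decrease with $i$. Hence $A$ generates the
$(k+1)$-dimensional Bose--Mesner algebra of the Johnson or Grassmann
scheme, which consists of all matrices whose $(W,X)$-entry depends only
on the size of $W\cap X$.

By a point of $V$, we mean an element of $V$ in the first case, and a
member of $[V]$ in the second. Let $M$ be the incidence matrix with rows
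indexed by the vertices and columns by the points of $V$. Then
$MM^\top=f(A)$ for some polynomial $f$. Therefore, for every orthogonal
matrix $R$,
\begin{equation}\label{f}
f(RAR^\top)=(RM)(RM)^\top.
\end{equation}

We compute $RM$ for the switching in Lemma~\ref{lem:3}. The rows indexed
by $D$ are those of $M$. The column of $M$ indexed by $x\in[V]$,
restricted to $C$, is $\one$ if $x\subset P$, is $0$ if
$x\not\subset Y$, and is $\one-\chi(C_{x+P})$ otherwise. By
Lemma~\ref{lem:3}, the row of $RM$ indexed by $W\in C$ is the
characteristic vector of
\[
B_W=[P]\cup\{x\in[Y]\setminus[P]\mid\tau(x+P)\subset W\}.
\]
If $W$ contains both or neither of $z_1,z_2$, then $B_W=[W]$. Suppose
that $W$ contains exactly one of them, and write $W=P\oplus U$. Then
$x\mapsto x+P$ is a bijection from $[U]$ to the set of $q+1$ points of
$\Pi$ on $W$, and $\tau$ moves exactly one of these points off $W$. Thus
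\begin{equation}\label{q}
|B_W\cap[U]|=q.
\end{equation}

\begin{theorem}\label{thm:2}
Let $q$ be a prime power, and $n\geq2k\geq4$. Then $\tilde{K}_q(n,k)$ is
cospectral with, but not isomorphic to, $K_q(n,k)$.
\end{theorem}
\begin{proof}
The graphs are cospectral by Lemmas~\ref{lem:1} and~\ref{lem:3}.
Let $W\in C$ contain $z_1$ but not $z_2$.

First suppose $k\geq3$, and write $W=P\oplus U$. Since
$\dim V/Y\geq k-1$, there is a vertex $X$ with $X\cap Y=U$, and $X\in D$
because $\dim U=2<k$. By \eqref{f} and \eqref{q}, the $(W,X)$-entry of
$f(\tilde{A})$ is
\[
|B_W\cap[X]|=|B_W\cap[U]|=q.
\]
Every entry of $f(A)$ is the number of points in a subspace, so it is
$0$, or $1$, or at least $q+1$. Hence $\tilde{A}$ is not conjugate to $A$
by a permutation matrix.

The case $k=2$ is known, and we include a proof for completeness.
Here $P=0$. Replace each line of the plane $Y$ by its image under $\tau$,
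and keep all other lines of the projective space. This gives a linear
space on $[V]$, and the complement of $\tilde{K}_q(n,2)$ is the graph on
its blocks in which two blocks are adjacent when they meet. The block
$B_W$ contains three points $a,b,z$ which span $Y$. Choose a line $T$
with $T\cap Y=z$, and two further points $x,y$ on $T$. Then $a+x$ and
$b+y$ are disjoint blocks, and their common neighbors are the $(q+1)^2$
blocks joining a point of one to a point of the other. Among these, $B_W$
meets the $2q$ others through $a$ or $b$, and it also meets $T$. In the
complement of $K_q(n,2)$, on the other hand, the common neighbors of two
disjoint lines induce a $(q+1)\times(q+1)$ grid, which has valency $2q$.
\end{proof}

\section{The number of cospectral mates}

Several switchings can be performed at once. Throughout this section, $v$
denotes the number of vertices of $\Gamma$, and $r$ the number of points
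of $V$.

\begin{lem}\label{lem:count}
Let $\Gamma$ be $K(n,k)$ with $2k+2\leq n\leq3k-1$, or $K_q(n,k)$ with
$n\geq2k\geq6$. Let $S$ be the set of vertices containing a fixed point
$p$, and let $C^{(1)},\dots,C^{(s)}\subset S$ be pairwise disjoint
cocliques of the form \eqref{C} or \eqref{Cq}, respectively. Then there
are at least $2^s/v^r$ pairwise nonisomorphic graphs cospectral with
$\Gamma$.
\end{lem}
\begin{proof}
Let $R_i$ be the matrix of Lemma~\ref{lem:1} for the switching at
$C^{(i)}$. For $E\subset\{1,\dots,s\}$, put $R_E=\prod_{i\in E}R_i$.
The factors act on disjoint sets of coordinates inside the coclique $S$.
So $R_EAR_E^\top$ has zero $S\times S$ block, and it is the adjacency
matrix of the graph $\Gamma_E$ obtained by switching at every $C^{(i)}$
with $i\in E$. Let $\cU_E\subset\mathbb{R}^r$ be the set of rows of
$R_EM$.

We claim that $\cU_E$ determines $E$. Multiplication by $R_i$ changes at
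least one row of $M$, and only rows indexed by $C^{(i)}$. Moreover, a
changed row is not equal to any row of $M$. Indeed, for sets it has
nonintegral entries by \eqref{Qa}, and for subspaces its support is not a
subspace by \eqref{q}. Thus $i\notin E$ if and only if $\cU_E$ contains
all rows of $M$ indexed by $C^{(i)}$, proving the claim.

Every point $x\neq p$ lies in a $(k+1)$-subset, or a $(k+1)$-dimensional
subspace, which does not contain $p$. The incidence matrix of the points
and vertices contained in it is square and nonsingular. It follows that
the rows of $M$ indexed by the vertices outside $S$ span a hyperplane of
$\mathbb{R}^r$. Choose a basis $u_1,\dots,u_{r-1}$ among these rows.
It is contained in every $\cU_E$.

Now fix $E_0$, and suppose $\Gamma_E\cong\Gamma_{E_0}$. By \eqref{f}, the
rows of $R_EM$ and those of $R_{E_0}M$, suitably ordered, have the same
Gram matrix. So $g(\cU_E)=\cU_{E_0}$ for some orthogonal transformation
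$g$ of $\mathbb{R}^r$. There are at most $v^{r-1}$ possibilities for
$(g(u_1),\dots,g(u_{r-1}))$, and each leaves at most two possibilities
for $g$. Since $g$ determines $\cU_E=g^{-1}(\cU_{E_0})$ and hence $E$,
there are at most $2v^{r-1}\leq v^r$ such sets $E$.
\end{proof}

\begin{theorem}
Let $\nu(\Gamma)$ be the number of isomorphism classes of graphs
cospectral with $\Gamma$.
\begin{enumerate}
\item[(i)] There is a constant $c>0$ such that
$\nu(K(n,k))\geq2^{v^c}$ whenever $k$ is sufficiently large and
$8k/3\leq n\leq3k-1$.
\item[(ii)] If $k\to\infty$ and $0<3k-n=o(k)$, then
$\nu(K(n,k))\geq2^{v^{1-o(1)}}$.
\item[(iii)] For every prime power $q$ and every $k\geq3$, there is a
constant $c>0$ such that $\nu(K_q(n,k))\geq2^{cv^{1-1/k}}$ for all
sufficiently large $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (i) and (ii), we may assume $2k/3\leq d\leq k-1$. We have
$2^k\leq v\leq2^{3k}$ and $v^r\leq2^{9k^2}$. The cocliques \eqref{C}
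belonging to two $d$-subsets $P,P'$ are disjoint if $|P\cup P'|>k$.
For a fixed $P\ni p$, let $\varepsilon$ be the probability that a
uniformly random $d$-subset $P'\ni p$ satisfies $|P\cup P'|\leq k$.
Choosing the subsets greedily, we can apply Lemma~\ref{lem:count} with
$s\geq1/\varepsilon$.

The random variable $\xi=|P\cap P'|-1$ is hypergeometric with $d-1$ draws
and mean $\mu=(d-1)^2/(n-1)\leq d/3$. Hoeffding's inequality \cite{Ho}
states that $\xi\geq\mu+\lambda$ has probability at most
$\exp(-2\lambda^2/(d-1))$ for $\lambda>0$. Now $|P\cup P'|\leq k$ means
$\xi\geq2d-k-1$, and $2d-k-1-\mu\geq k/9-1$. Thus
$s\geq\exp(2(k/9-1)^2/k)$ for large $k$, and (i) follows.

For (ii), put $j=k-d=3k-n$. Then
\[
\varepsilon\binom{n-1}{d-1}
=\sum_{i=0}^{j}\binom{d-1}{i}\binom{2k}{i}
\leq(j+1)\binom{2k}{j}^2=2^{o(k)}.
\]
Since $d/n\geq1/4$, and $\binom{n}{i+1}\leq3\binom{n}{i}$ for $i\geq d$,
we have $\binom{n-1}{d-1}\geq v/(4\cdot3^j)$. Hence $s\geq v^{1-o(1)}$,
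as required.

For (iii), consider the cocliques \eqref{Cq} with $p\subset P$. Each has
size $m=q^2+q+1$. The stabilizer of $p$ in $\GL(V)$ is transitive on $S$,
so every vertex in $S$ lies in the same number $\rho>0$ of them. There
are $|S|\rho/m$ such cocliques, and each meets at most $m\rho$ of them,
itself included. Thus we can take
\[
s\geq|S|/m^2\geq q^{(k-1)(n-k)}/m^2.
\]
For fixed $q$ and $k$, we have $v=O(q^{k(n-k)})$ and
$r\log v=O(nq^n)$. The latter is $o(s)$ since $k\geq3$, and (iii) follows
from Lemma~\ref{lem:count}.
\end{proof}

Observe that both bounds on $d$ are needed for the twisted Kneser graph
to be new. If $d=1$, then $D=\binom{H}{k}$, and $\sigma$ is an
automorphism of the subgraph induced on $D$, so the switching merely
renames the vertices. For $d\geq2$, this is prevented by the vertices
which meet $P$ without containing it. If $d=k$, then $C$ is a single
vertex adjacent to all of $\binom{H}{k}$, and for $d>k$ it is empty.
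The construction therefore says nothing about Kneser graphs with
triangles. In particular, it leaves undecided the graph $K(9,3)$, singled
out in \cite{CHJM}.

\end{document}
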